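\documentclass[12pt]{article}
\usepackage{mathptmx,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{pg}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CSpec}{CSpec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sub}{Sub}
\def\B{{\mathbb B}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}
\def\T{{\mathbb T}}\def\Z{{\mathbb Z}}\def\Fun{{\mathbb F_1}}
\def\cF{{\mathcal F}}\def\cO{{\mathcal O}}
\def\fm{{\mathfrak m}}\def\fp{{\mathfrak p}}\def\fq{{\mathfrak q}}
\def\fr{{\mathfrak r}}\def\fP{{\mathfrak P}}
\def\id{\textup{id}}

\begin{document}

\title{\bf The globalization of blueprints\\[0.6cm]
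\large\bf Prime spectra and congruence spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lorscheid's globalization theorem asserts that a blueprint $B$ and the blueprint $\Gamma B$ of global sections of $\Spec B$ have the same spectrum. He asked for an analogue for congruence spectra. We construct structure sheaves on the congruence spectra of arbitrary blueprints and prove this analogue. These sheaves retain infinitesimals up to any prescribed order, and we show that a bound on the order is unavoidable.

We also show that the original statement is false in general: there is a finitely presented blueprint for which $\Spec\Gamma B\to\Spec B$ is not injective. We give a new proof for all semirings, which answers a question of Gualdi, Kuhrs, Mayo Garcia and Xarles, and we deduce a corrected theorem for all blueprints.
\end{abstract}

\begin{footnotesize}\tableofcontents\end{footnotesize}

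\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Blueprints were introduced by Lorscheid in \cite{L} as a common framework for the geometry of rings, semirings and monoids. Unlike a ring, a blueprint $B$ need not agree with the global sections $\Gamma B$ of its spectrum. The main theorem of \cite{L} (Theorem 3.12 there) is meant to compensate for this. It asserts that the globalization $\sigma:B\to\Gamma B$ induces an isomorphism $\sigma^\ast:\Spec\Gamma B\to\Spec B$ for every $B$.

Prime ideals see only a small part of a blueprint. A semifield, for instance, has a single prime ideal, while it can have many prime congruences. The introduction of \cite{L} asks for a structure sheaf on the congruence spectrum $\CSpec B$ that satisfies the analogue of the main theorem, and the problem is discussed further in \cite{L2}. The constructions known to us concern special classes of blueprints. Berkovich treats monoids (\cite{Ber}); see Lorscheid and Ray (\cite{LR}) for the difficulties that arise already in this case. Deitmar treats cancellative blueprints and obtains $\Gamma\Gamma B\simeq\Gamma B$ for his sheaf (\cite[Thm.\ 2.5.1]{D}), whose denominators are products of differences $a-b$. Song defines a sheaf on the space of prime congruences of a semiring in the narrower sense of Jo\'o and Mincheva (\cite{JM}), and recovers certain tropical algebras as its global sections (\cite{S}).

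There is also an open question about prime spectra. Gualdi, Kuhrs, Mayo Garcia and Xarles observe that elements of a semiring can agree locally on its spectrum of $k$-ideals without being equal, and they construct a universal morphism into a global semiring (\cite[Section 4]{GKMX}). In their introduction, they leave open whether these spectra form a category equivalent to that of global semirings. This would follow from the theorem of \cite{L}, but its proof relies on the very injectivity that fails.

\subsubsection*{Summary of the results}

We call a functorial structure sheaf a \emph{sheaf of fractions} if its sections are locally of the form $a/h$ with $a,h\in B$. It has the \emph{globalization property} if $\sigma^\ast$ is an isomorphism for every blueprint. A \emph{fat point} is an infinitesimal thickening of a blue field, and a sheaf of fractions \emph{retains} a fat point $D$ if its stalks on the spectrum of $D$ are equal to $D$. Precise definitions are given in Section \ref{sec:background}.

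\begin{mainthm}\label{A}
For every $n\geq1$, there is a sheaf of fractions $\cO^{(n)}$ on congruence spectra, with global sections $\Gamma_nB$, such that
\[
 \sigma^\ast:\ \CSpec\Gamma_nB\ \longrightarrow\ \CSpec B
\]
is an isomorphism for every blueprint $B$. It is the usual structure sheaf for rings, it retains all fat points of order at most $n$, and $\sigma$ is an embedding if $B$ is cancellative.
\end{mainthm}

Consequently, congruence spectra are anti-equivalent to a reflective subcategory of blueprints. The main obstacle in the proof is that partitions of unity are not available without subtraction. We avoid it by a dichotomy. Either a fat point generates a ring, and we can localize this ring, or it maps to the Boolean semifield $\B$, and a single neighbourhood of the resulting point suffices.

Neither the bound $n$ nor the hypothesis in the last assertion can be removed.

\begin{mainthm}\label{B}
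No sheaf of fractions on prime spectra or on congruence spectra has the globalization property and retains fat points of all orders. Moreover, there is a semiring with six elements on which $\sigma$ fails to be injective for every structure sheaf on congruence spectra that has non-zero stalks and the globalization property.
\end{mainthm}

The structure sheaf $\cO$ of \cite{L} retains all fat points, so the original theorem needs a correction.

\begin{mainthm}\label{C}
The morphism $\sigma^\ast:\Spec\Gamma B\to\Spec B$ is not injective for a certain blueprint with four generators. It is an isomorphism if $B$ is a semiring or cancellative. There is a quotient $\cO^\flat$ of $\cO$ that equals $\cO$ in these two cases and has the globalization property.
\end{mainthm}

For cancellative blueprints, the argument of \cite{L} is valid, and we claim no novelty. For semirings, we need a new identity (Lemma \ref{lemma:identity}). The result answers the question of \cite{GKMX} affirmatively (Corollary \ref{cor:semirings}).

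\subsubsection*{Future prospects}

We treat only the affine theory; fibre products of glued congruence spectra remain to be studied. The first part of Theorem \ref{B} makes no claim about sheaves with more general denominators, such as Deitmar's. For the original sheaf $\cO$, we determine the blue fields over which the globalization theorem holds (Corollary \ref{cor:base}), but we do not classify the individual blueprints that satisfy it.

\subsubsection*{Content overview}

Section \ref{sec:background} fixes the definitions and introduces fat points. In Section \ref{sec:prime}, we prove Theorem \ref{C}. In Section \ref{sec:cong}, we construct $\cO^{(n)}$ and prove Theorems \ref{A} and \ref{B}.

\section{Algebraic background}\label{sec:background}

\subsection{Blueprints and ideals}

All semirings are commutative with $0$ and $1$. A \emph{blueprint} is a semiring $B^+$ together with a multiplicative submonoid $B$ that contains $0$ and generates $B^+$. In the language of \cite{L}, these are the proper blueprints with a zero. A \emph{morphism} $B\to C$ is a semiring morphism $B^+\to C^+$ that maps $B$ to $C$. It is an \emph{embedding} if $B^+\to C^+$ is injective, and \emph{surjective} if it maps $B$ onto $C$. A surjective morphism with a left inverse is an isomorphism.

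A semiring is a blueprint with $B=B^+$. We write $B_\Z$ for the ring of differences of $B^+$, and call $B$ \emph{cancellative} if $B^+\to B_\Z$ is injective. The localization at a multiplicative subset $S\subset B$ is $S^{-1}B\subset S^{-1}B^+$.

For $J\subset B$, let $J^+\subset B^+$ be the set of finite sums of elements of $J$. If $0\in J$ and $JB\subset J$, we put
\[
 \langle J\rangle\ =\ \{\,a\in B\mid a+x=y\text{ for some }x,y\in J^+\,\},
\]
and we call $J$ an \emph{ideal} if $J=\langle J\rangle$. For semirings, these are the $k$-ideals. The inverse image of $0$ under a morphism is an ideal. In particular, $\langle J\rangle$ is an ideal, since it is the zero fibre of the quotient $B\to B/J$ that identifies $z,z'\in B^+$ whenever $z+x=z'+y$ with $x,y\in J^+$. An ideal $\fp$ is \emph{prime} if $B-\fp$ is a submonoid, and $B_\fp$ is the localization at $B-\fp$. We recall the standard form of Krull's lemma.

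\begin{lemma}\label{lemma:krull}
Let $0\in J\subset B$ and $JB\subset J$. If $h\in B$ lies in every prime ideal that contains $J$, then $h^N\in\langle J\rangle$ for some $N\geq1$.
\end{lemma}

\begin{proof}
Otherwise there is an ideal $\fp\supset J$ that is maximal among the ideals containing no power of $h$. Assume that $a,b\notin\fp$ and $ab\in\fp$. Then $h^i\in\langle\fp\cup aB\rangle$ and $h^j\in\langle\fp\cup bB\rangle$ for some $i$ and $j$. Multiplying the first relation by $b$ gives $bh^i\in\fp$. Multiplying the second by $h^i$ then gives $h^{i+j}\in\fp$, which is impossible. Thus $\fp$ is prime, contrary to the hypothesis.
\end{proof}

\subsection{Fat points}

A blueprint $C$ is \emph{local} if its non-units form an ideal $\fm$, and a \emph{blue field} if moreover $\fm=\{0\}$. The \emph{residue field} of $C$ is the blue field $C/\fm$. The \emph{centre} of a morphism $f:B\to C$ into a local blueprint is the prime ideal $f^{-1}(\fm)$. The blueprint $B_\fp$ is local, and we denote its residue field by $\kappa(\fp)$.

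As in \cite{JM}, we multiply pairs of elements of a semiring by the \emph{twisted product}
\[
 (a,b)\,(c,d)\ =\ (ac+bd,\ ad+bc),
\]
which is commutative and associative. A pair is \emph{trivial} if its entries are equal. A product with a trivial factor is trivial. In a ring, the map $(a,b)\mapsto a-b$ is multiplicative.

\begin{df}
A \emph{fat point of order at most $n$} is a local blueprint $D$ such that $(a,b)^n$ is trivial whenever $a,b\in D$ have the same image in the residue field.
\end{df}

Taking $b=0$ shows that $a^n=0$ for all $a\in\fm$, so $\fm$ is the only prime ideal of $D$. The fat points of order $1$ are the blue fields. Examples of order $n$ are the ring $\Q[\epsilon]/(\epsilon^n)$ and the blueprint $\{0,1,\epsilon,\dotsc,\epsilon^{n-1}\}\subset\B[\epsilon]/(\epsilon^n)$, where $\B=\{0,1\}$ with $1+1=1$.

\begin{lemma}\label{lemma:dichotomy}
Let $D$ be a fat point. If $D^+$ is not a ring, then the map $D\to\B$ that sends the units to $1$ and $\fm$ to $0$ is a morphism.
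\end{lemma}

\begin{proof}
If it is not a morphism, then there is a relation $c+y=m$ with a unit $c$, with $y\in D^+$ and with $m\in\fm^+$. Since $m$ is nilpotent, a power of this relation has the form $c^N+y'=0$. Thus $1$ has an additive inverse in $D^+$.
\end{proof}

For semifields, this dichotomy is classical (cf.\ \cite{Go}).

Let $\fp$ be a prime ideal of $B$. Consider the semiring congruence on $B_\fp^+$ that is generated by the pairs $(a,b)^n$ where $a,b\in B_\fp$ have the same image in $\kappa(\fp)$. We define $\kappa_n(\fp)$ as the image of $B_\fp$ in the quotient semiring.

\begin{lemma}\label{lemma:kappa}
The blueprint $\kappa_n(\fp)$ is a fat point of order at most $n$ with residue field $\kappa(\fp)$. Every morphism $f:B\to D$ with centre $\fp$ into a fat point of order at most $n$ factors through a unique morphism $f_\fp:\kappa_n(\fp)\to D$.
\end{lemma}

\begin{proof}
The generating pairs are trivial in $\kappa(\fp)^+$, so we have surjections $B_\fp\to\kappa_n(\fp)\to\kappa(\fp)$. An element of $\kappa_n(\fp)$ with non-zero image in $\kappa(\fp)$ comes from a unit of $B_\fp$, and the other elements come from $\fp B_\fp$. Hence $\kappa_n(\fp)$ is local with residue field $\kappa(\fp)$, and its order is at most $n$ by construction. The morphism $f$ extends uniquely to $B_\fp$ and induces a morphism of residue fields. Therefore the generating pairs become trivial in $D^+$.
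\end{proof}

\subsection{Spectra and structure sheaves}

\begin{pg}
The \emph{prime spectrum} $\Spec B$ is the set of prime ideals, with the basis of open sets $U_h=\{\fp\mid h\notin\fp\}$. It is quasi-compact by Lemma \ref{lemma:krull} for $h=1$. A section of its structure sheaf $\cO$ is a family of elements $s(\fp)\in B_\fp$ that is locally of the form $a/h$. An additive relation between sections holds if it holds in every $B_\fp^+$. The stalks of $\cO$ are the $B_\fp$.

We write $\sigma:B\to\Gamma B$ for the morphism to the global sections, and call $B$ \emph{global} if $\sigma$ is an isomorphism. A local blueprint is global since the only neighbourhood of $\fm$ is the whole spectrum. We often write $a$ for $\sigma(a)$.
\end{pg}

\begin{pg}\label{pg:cspec}
A \emph{prime congruence} on $B$ is the kernel $P=\{(a,b)\in B\times B\mid f(a)=f(b)\}$ of a morphism $f$ into a blue field. This agrees with the definition in \cite{L} because an integral blueprint injects into its quotient field. The \emph{congruence spectrum} $\CSpec B$ is the set of prime congruences, with the topology generated by the sets $U_{a,b}=\{P\mid(a,b)\notin P\}$. Their finite intersections are the \emph{basic open sets}.

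The class of $0$ defines a continuous map $\pi:\CSpec B\to\Spec B$. If $P\subset Q$, then every neighbourhood of $Q$ contains $P$. The kernel $\eta_\fp$ of $B\to\kappa(\fp)$ is contained in every $P$ with $\pi(P)=\fp$, so it lies in every neighbourhood of such a $P$.
\end{pg}

\begin{df}
Let $X$ be one of the functors $\Spec$ and $\CSpec$, where $\pi=\id$ in the former case. A \emph{sheaf of fractions} on $X$ associates with every blueprint $B$ a sheaf of blueprints $\cF_B$ on $X(B)$ and a morphism $\sigma:B\to\cF_B(X(B))$ such that $\sigma$ extends to a surjection $B_{\pi(P)}\to\cF_{B,P}$ at every point $P$. Further, it extends the maps $f^\ast:X(C)\to X(B)$ for $f:B\to C$ to morphisms of blueprinted spaces, functorially and compatibly with $\sigma$.

It has the \emph{globalization property} if $\sigma^\ast$ is an isomorphism of blueprinted spaces for every $B$. It \emph{retains} a fat point $D$ if $D\to\cF_{D,P}$ is an isomorphism for all $P\in X(D)$.
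\end{df}

\section{Prime spectra}\label{sec:prime}

\subsection{Semirings and cancellative blueprints}

\begin{thm}\label{thm:semirings}
Let $B$ be a semiring or a cancellative blueprint, and let $C$ be a subblueprint of $\Gamma B$ that contains $\sigma(B)$. Then $\sigma^\ast:\Spec C\to\Spec B$ is an isomorphism. It identifies the section of $\Spec C$ defined by $s\in C$ with the section $s$ of $\Spec B$.
\end{thm}

\begin{cor}\label{cor:semirings}
If $B$ is a semiring, then $\Gamma B$ is a global semiring. The functor $\Spec$ is an anti-equivalence between global semirings and prime spectra of semirings with local morphisms.
\end{cor}

\begin{proof}
A sum of fractions is a fraction, so $\Gamma B$ is a semiring. By the theorem for $C=\Gamma B$, it is global and has the same spectrum as $B$.

A local morphism $\varphi:\Spec B'\to\Spec B$ is determined by the induced morphism $B\to\Gamma B'$. Indeed, $\varphi(\fq)$ is the centre of $B\to B'_\fq$, and the stalk $B_{\varphi(\fq)}$ consists of fractions of elements of $B$. If $B'$ is global, it follows that $\varphi=f^\ast$ for a unique $f:B\to B'$.
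\end{proof}

The proof of the theorem rests on the following lemma.

\begin{lemma}\label{lemma:identity}
Let $B$ be as in the theorem, $a,b,p,q\in B$ and $\fp\in U_p$. If $a$ and $b$ agree as sections on $U_{pq}$, then there is a $g\in B-\fp$ such that $ga$ and $gb$ agree on $U_q$.
\end{lemma}

\begin{proof}
Let $J=\{w\in B\mid wa=wb\}$. No prime ideal in $U_{pq}$ contains $J$. By Lemma \ref{lemma:krull}, we can replace $p$ and $q$ by powers and assume that
\[
 pq+x\ =\ y\qquad\text{with }x,y\in J^+.
\]
If $B$ is cancellative, then $pqa+xa=ya=yb=pqb+xa$ implies $pq\in J$, and we take $g=p$.

Let $B$ be a semiring, so that $J=J^+$. If $y\notin\fp$, we take $g=y$. If $y\in\fp$, we take $g=p^2+y$, which is not in $\fp$ because $p^2\notin\fp$. From $p^2q^2+y^2=2pq(pq+x)+x^2=2pqy+x^2$, we obtain the identity
\[
 (p^2+y)(q^2+y)\ =\ (p+q)^2\,y+x^2.
\]
Thus $J$ contains both $g(q^2+y)$ and $gy$. A prime ideal $\fr\in U_q$ cannot contain both $q^2+y$ and $y$. Hence $ga=gb$ in $B_\fr$.
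\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semirings}]
Let $s\in\Gamma B$ and $\fp\in\Spec B$. Choose a finite covering by sets $U_{q_i}$ on which $s=c_i/q_i$, with $\fp\in U_{q_1}$. Lemma \ref{lemma:identity} for $(a,b,p,q)=(q_1c_i,q_ic_1,q_1,q_i)$ yields elements $g_i\notin\fp$ such that $g_iq_1s=g_ic_1$ on $U_{q_i}$. With $h=q_1\prod g_i$ and $a=c_1\prod g_i$, we obtain
\begin{equation}\label{eq:denominator}
 hs=a\quad\text{in }\Gamma B,\qquad\text{where }a\in B\text{ and }h\in B-\fp.
\end{equation}

From here on, we can argue as in \cite[Section 3.2]{L}. Let $\psi(\fp)$ be the centre of the evaluation $C\to B_\fp$. Then $\sigma^\ast\psi=\id$. The map $\psi$ is continuous since $\psi^{-1}(U_s)\cap U_{q_i}=U_{c_iq_i}$. Let $\fq\in\Spec C$ lie over $\fp$, and let $s\in C$. By \eqref{eq:denominator}, the conditions $s\in\fq$, $a\in\fp$ and $s\in\psi(\fp)$ are equivalent. Thus $\fq=\psi(\fp)$, and $\sigma^\ast$ is a homeomorphism.

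By \eqref{eq:denominator} again, the morphism of stalks $B_\fp\to C_\fq$ sends $s(\fp)$ to $s/1$, so it is surjective. Evaluation at $\fp$ is a left inverse. Hence it is an isomorphism.
\end{proof}

\subsection{A structure sheaf for all blueprints}

Let $B$ be any blueprint and $\beta:\Spec B^+\to\Spec B$ the map $\fP\mapsto\fP\cap B$. It is surjective: the non-zero semiring $\kappa(\fp)^+$ has a prime ideal by Lemma \ref{lemma:krull}, and its inverse image in $B^+$ lies over $\fp$.

\begin{df}
The sheaf $\cO^\flat$ on $\Spec B$ is the subsheaf of $\beta_\ast\cO_{\Spec B^+}$ whose sections are, locally on $\Spec B$, of the form $a/h$ with $a,h\in B$. It carries the additive relations of $\beta_\ast\cO_{\Spec B^+}$.
\end{df}

This is a sheaf of fractions and a quotient of $\cO$.

\begin{thm}\label{thm:flat}
The sheaf $\cO^\flat$ has the globalization property. It equals $\cO$ if $B$ is a semiring or cancellative.
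\end{thm}

\begin{proof}
Let $G=\cO^\flat(\Spec B)$. Then $G^+$ is a subsemiring of $\Gamma(B^+)$ that contains the image of $B^+$. Theorem \ref{thm:semirings} identifies $\Spec G^+$ with $Z=\Spec B^+$. We obtain a surjection $\beta':Z\to\Spec G$ with $\sigma^\ast\beta'=\beta$.

If $s\in G$ equals $a/h$ over an open subset $U$ of $\Spec B$ and $\fP\in\beta^{-1}(U)$, then $s\in\beta'(\fP)$ if and only if $a\in\beta(\fP)$. Therefore $\beta'=\psi\beta$ for a continuous map $\psi:\Spec B\to\Spec G$. Since $\beta$ and $\beta'$ are surjective, $\psi$ is inverse to $\sigma^\ast$. The sheaves $\cO^\flat$ of $B$ and of $G$ thus become subsheaves of $\beta_\ast\cO_Z$. They are equal since a fraction of elements of $G$ is locally a fraction of elements of $B$.

The second claim is clear for semirings. Let $B$ be cancellative. If $y,z\in B^+$ agree on $\beta^{-1}(U_h)$, then $h^Ny=h^Nz$ for some $N$, by the first paragraph of the proof of Lemma \ref{lemma:identity} for $B^+$. Thus the surjections $B_\fp\to\cO^\flat_\fp$ are embeddings.
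\end{proof}

\subsection{A counterexample}\label{sec:counterexample}

Let $E^+$ be the quotient of the polynomial semiring $\B[g,h,x,a]$ by the relations
\[
 1+g+h=g+h,\qquad gh+x=x,\qquad xa=xh,
\]
and let $E\subset E^+$ consist of $0$ and the classes of the monomials. The first relation shows that $\Spec E=U_g\cup U_h$, and the second that $U_{gh}\subset U_x$. By the third, $a$ and $h$ agree on $U_{gh}$. We obtain a global section $s$ with
\[
 s=1\ \text{ on }U_g,\qquad s=a/h\ \text{ on }U_h.
\]

\begin{thm}\label{thm:counterexample}
There are prime ideals $\fq_0\ni s$ and $\fq_1\not\ni s$ of $\Gamma E$ that lie over the same point of $U_g$. In particular, $\sigma^\ast:\Spec\Gamma E\to\Spec E$ is not injective.
\end{thm}

We first draw two consequences. The second shows that replacing $\Gamma$ by another functor does not help.

\begin{cor}\label{cor:base}
Let $k$ be a blue field. Then $\Spec\Gamma B\to\Spec B$ is an isomorphism for all blueprints $B$ over $k$ if and only if $k^+$ is a ring.
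\end{cor}

\begin{proof}
If $k^+$ is a ring, then every $B$ over $k$ is cancellative. If not, Lemma \ref{lemma:dichotomy} gives a morphism $k\to\B\to E$.
\end{proof}

\begin{cor}
The blueprint $\Gamma E$ is not global, $\Spec E$ is not the spectrum of a global blueprint, and there is no universal morphism from $E$ to a global blueprint.
\end{cor}

\begin{proof}
Let $s'$ be the pullback of $s$ to $\Spec\Gamma E$, and assume that it is the section defined by $t\in\Gamma E$. Evaluation at the centres of the morphisms $\Gamma E\to E_\fp$ shows that $t=s$. But $s'(\fq_0)=1$ while $s\in\fq_0$. Thus $\Gamma E$ is not global.

These centres also show that $\sigma^\ast$ is surjective. Since $\Spec E$ is finite, $\Spec\Gamma E$ has more points than $\Spec E$. If $\Spec E\simeq\Spec G$ with $G$ global, then $G\simeq\Gamma E$, which is a contradiction.

Finally, assume that $E\to G$ is universal. Since local blueprints are global, $E\to E_\fp$ extends uniquely to a morphism $r_\fp:G\to E_\fp$. Let $\psi(\fp)$ be its centre. If $\fq\in\Spec G$ lies over $\fp$, then $G\to G_\fq$ is the composition of $r_\fp$ with $E_\fp\to G_\fq$, by uniqueness. Hence $\fq=\psi(\fp)$, and $E_\fp\to G_\fq$ is surjective with a left inverse. If $\fp\subset\fp'$, then $r_\fp$ factors through $r_{\fp'}$, so $\psi(\fp)\subset\psi(\fp')$. The topology of a finite spectrum is determined by the inclusions. Thus $\Spec G\simeq\Spec E$, which we have excluded.
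\end{proof}

\begin{pg}
We turn to the proof of the theorem. For a commutative $\Q$-algebra $A$, let $\Sub(A)$ be the semiring of $\Q$-subspaces of $A$, with the sum and the product of subspaces. Taking images makes $\Sub$ a functor that preserves injections, and $\Sub(\Q)=\B$. Put
\[
 L=\Q[u^{\pm1}],\qquad A=L[z,(1-z)^{-1}],\qquad\T=(\R_{\geq0},\max,\cdot).
\]
Each row of the following table satisfies the three relations and defines a morphism on $E$.
\[
\begin{array}{l|cccc}
 & g & h & x & a\\ \hline
 \epsilon_g:E\to\B & 1&0&0&0\\
 \epsilon_h:E\to\B & 0&1&0&0\\
 \epsilon_{ah}:E\to\B & 0&1&0&1\\
 v:E\to\T & 2&3&7&3\\
 \phi:E\to\Sub(A) & \Q z&\Q(1-z)&z(1-z)L&\Q(1-z)u
\end{array}
\]
Let $\fp_g$, $\fp_h$ and $\fp_{ah}$ be the centres of the first three morphisms. The localizations at these prime ideals are $E[g^{-1}]$, $E[h^{-1}]$ and $E'=E[(ah)^{-1}]$. Both $v$ and $\phi$ extend to $E'$.
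\end{pg}

\begin{lemma}\label{lemma:regular}
Let $w\in E'$ satisfy $v(w)=v(b)/2^r$ for some $b\in E$ and $r\geq0$. Then $\phi(w)\subset L[z]$, and the substitution $z\mapsto1$ maps $\phi(w)$ to $0$ or to a line $\Q u^l$ with $l\in\Z$. If $w$ comes from $E[h^{-1}]$, then $l\geq0$.
\end{lemma}

\begin{proof}
We can assume that $w=g^ix^jh^k(a/h)^l$ with $i,j\geq0$ and $k,l\in\Z$, where $l\geq0$ if $w$ comes from $E[h^{-1}]$. Since $v(w)=2^i7^j3^k$ and $v(b)$ is an integer, we have $k\geq0$. The claim follows from $\phi(w)=z^{i+j}(1-z)^{j+k}W$, where $W=\Q u^l$ if $j=0$ and $W=L$ if $j>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counterexample}]
The centre of $v$ is $\{0\}$, and it lies in every non-empty open subset of $\Spec E$. For $t\in\Gamma E$, the elements $t(\fp_h)\in E[h^{-1}]$ and $t(\fp_g)=b/g^r$ therefore have the same value under $v$. By Lemma \ref{lemma:regular}, the morphism $t\mapsto\phi(t(\fp_h))$ takes values in $\Sub(L[z])$, and the substitution $z\mapsto1$ turns it into a morphism
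\[
 \Psi:\ \Gamma E\ \longrightarrow\ \Sub(\Q[u]).
\]
It satisfies $\Psi\sigma=\epsilon_g$ and $\Psi(s)=\Q u$. The substitutions $u\mapsto0$ and $u\mapsto1$ yield two morphisms $\Gamma E\to\B$ that extend $\epsilon_g$. Their centres are the required ideals $\fq_0$ and $\fq_1$.
\end{proof}

\begin{rem}
The elements $a$ and $h$ agree on $U_{gh}$, but $\phi$ shows that they differ in $E[(gh)^{-1}]$. Thus the injectivity claimed in \cite[Lemma 3.10]{L} fails. It enters the proof of \cite[Thm.\ 3.12]{L} through the equations $a_ih_j=a_jh_i$ of \cite[Lemma 3.15]{L}.
\end{rem}

\section{Congruence spectra}\label{sec:cong}

\subsection{Definition of the structure sheaf}

Fix $n\geq1$ and a blueprint $B$. Let $X=\CSpec B$ and $R=B_\Z$, which may be the zero ring. As in \cite{D}, we consider the map $\rho:\Spec R\to X$ that sends a prime ideal $\fP$ to the kernel congruence of $B\to R/\fP$. It is continuous since $\rho^{-1}(U_{a,b})=U_{a-b}$.

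\begin{df}
Let $U\subset X$ be open. The blueprint $\cO^{(n)}(U)$ is the subblueprint of
\[
 \prod_{P\in U}\kappa_n(\pi(P))\ \times\ \cO_{\Spec R}\bigl(\rho^{-1}(U)\bigr)
\]
that consists of the elements $s=\bigl((s(P))_P,\,s_\Z\bigr)$ with the following property. For every point of $U$, there are $a,h\in B$ and an open neighbourhood $V\subset U\cap U_{h,0}$ such that $s(P)=a/h$ for all $P\in V$ and $s_\Z=a/h$ on $\rho^{-1}(V)$. An additive relation holds if it holds in every factor. We put $\Gamma_nB=\cO^{(n)}(X)$.
\end{df}

\begin{prop}\label{prop:sheaf}
This defines a sheaf of fractions on $\CSpec$ with the following properties.
\begin{enumerate}
\item The stalk at $P$ is local with residue field $\kappa(\pi(P))$.
\item If $B$ is a ring, then $(X,\cO^{(n)})$ is the usual affine scheme of $B$.
\item The sheaf $\cO^{(n)}$ retains all fat points of order at most $n$.
\item If $B$ is cancellative, or embeds into a product of fat points of order at most $n$, then $\sigma:B\to\Gamma_nB$ is an embedding.
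\end{enumerate}
\end{prop}

\begin{proof}
The defining conditions are local, so $\cO^{(n)}$ is a sheaf. It is functorial by Lemma \ref{lemma:kappa} and the naturality of $\rho$. For $\fp=\pi(P)$, we have surjections $B_\fp\to\cO^{(n)}_P\to\kappa_n(\fp)$, which imply (1) as in Lemma \ref{lemma:kappa}. If $B$ is a fat point of order at most $n$, then their composition is the identity. This proves (3).

If $B$ is a ring, then $(a,b)\in P$ if and only if $a-b\in\pi(P)$, so $\rho$ is a homeomorphism. The map $s\mapsto s_\Z$ induces a left inverse of the surjection $B_\fp\to\cO^{(n)}_P$, which proves (2). Finally, $B\to R$ and all morphisms into fat points of order at most $n$ factor through $\sigma$. This proves (4).
\end{proof}

\begin{ex}
The pullback $\pi^{-1}\cO$ is not suitable, even for monoids. Let $B=\{0,e,1\}$ be the monoid with $e^2=e$. Then $X$ consists of two isolated points. The global sections of $\pi^{-1}\cO$ are $B\times\Fun$, which has three prime congruences. In contrast, $\Gamma_nB=\Fun\times\Fun$ has two.
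\end{ex}

\subsection{Global sections and globalization}

\begin{thm}\label{thm:main}
For every blueprint $B$, the morphism $\sigma^\ast:\CSpec\Gamma_nB\to\CSpec B$ is an isomorphism of blueprinted spaces. It identifies the section defined by $s\in\Gamma_nB$ with $s$.
\end{thm}

The stalk at $P$ carries a prime congruence, in which $a/h$ and $b/g$ are equivalent if $(ag,bh)\in P$. A \emph{morphism of congruence spectra} is a morphism $\varphi$ of blueprinted spaces such that, for every point $Q$, the congruence on the stalk at $Q$ pulls back to the congruence on the stalk at $\varphi(Q)$ (cf.\ the congruence-reflecting morphisms of \cite{S}). The morphisms $f^\ast$ have this property.

\begin{cor}
We have $\Hom(\CSpec C,\CSpec B)=\Hom(B,\Gamma_nC)$ for all $B$ and $C$. The blueprints for which $\sigma:B\to\Gamma_nB$ is an isomorphism form a reflective subcategory with reflection $\Gamma_n$. This subcategory is anti-equivalent to the category of congruence spectra.
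\end{cor}

\begin{proof}
A morphism $\varphi$ is determined by the induced morphism $B\to\Gamma_nC$, since $\varphi(Q)$ is the pullback to $B$ of the congruence on the stalk at $Q$, and since stalks consist of fractions. By the theorem, a given $f:B\to\Gamma_nC$ is induced by $f^\ast\circ(\sigma^\ast)^{-1}$. This proves the first claim. The theorem also shows that $\sigma:\Gamma_nB\to\Gamma_n\Gamma_nB$ is an isomorphism. The remaining claims follow from these two facts and $\CSpec\Gamma_nB\simeq\CSpec B$.
\end{proof}

We prove Theorem \ref{thm:main} in four lemmas. Let $G=\Gamma_nB$. By paragraph \ref{pg:cspec}, a section $s\in G$ satisfies $s(P)=s(\eta_\fp)$ for $\fp=\pi(P)$. We denote this value by $s(\fp)$. Thus two elements of $G^+$ are equal if they agree in $R$ and in every $\kappa_n(\fp)^+$.

\begin{lemma}\label{lemma:cutoff}
Let $s,t\in G$ agree on the basic open set $V=\bigcap_jU_{a_j,b_j}$, and let $d=\prod_j(a_j,b_j)$. Then the pair $d^N(s,t)$ is trivial in $G^+$ for all large $N$.
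\end{lemma}

\begin{proof}
The element $s_\Z-t_\Z$ of $R$ vanishes on $\rho^{-1}(V)$, so it is annihilated by a power of $\prod(a_j-b_j)$. Hence $d^N(s,t)$ is trivial in $R$ for large $N$.

Let $\fp\in\Spec B$. If $\eta_\fp\in V$, then $s(\fp)=t(\fp)$. Otherwise $a_j$ and $b_j$ have the same image in $\kappa(\fp)$ for some $j$, and $(a_j,b_j)^n$ is trivial in $\kappa_n(\fp)^+$. In both cases, $d^N(s,t)$ is trivial in $\kappa_n(\fp)^+$ for $N\geq n$.
\end{proof}

\begin{lemma}\label{lemma:ring}
The morphism $\sigma_\Z:R\to G_\Z$ is an isomorphism, and its inverse sends $s\in G$ to $s_\Z$.
\end{lemma}

\begin{proof}
The morphism $s\mapsto s_\Z$ induces a left inverse, so it suffices to prove surjectivity. Let $s\in G$ and consider the ideal $I=\{r\in R\mid rs\in\sigma_\Z(R)\}$. For $\fP\in\Spec R$, choose a basic neighbourhood $\bigcap U_{a_j,b_j}$ of $\rho(\fP)$ on which $s=a/h$. By Lemma \ref{lemma:cutoff}, we have $\prod(a_j-b_j)^N(hs-a)=0$ in $G_\Z$. Thus $I$ contains $h\prod(a_j-b_j)^N$, which is not in $\fP$. Hence $I=R$.
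\end{proof}

\begin{lemma}\label{lemma:key}
Let $f:G\to D$ be a morphism into a fat point of order at most $n$. Let $\fp$ be the centre of $f\sigma$ and $\theta=(f\sigma)_\fp:\kappa_n(\fp)\to D$. Then $f(s)=\theta(s(\fp))$ for all $s\in G$.
\end{lemma}

\begin{proof}
Assume first that $D^+$ is a ring. Let $\fP$ be a prime ideal of $D^+$ and $P\in X$ the kernel congruence of $B\to D^+/\fP$. Every element of $D$ is a unit or nilpotent, so $\pi(P)=\fp$. Choose a basic neighbourhood $\bigcap U_{a_j,b_j}$ of $P$ on which $s=a/h$. Lemma \ref{lemma:cutoff} gives
\[
 \prod\bigl(f(a_j)-f(b_j)\bigr)^N\cdot\bigl(f(h)f(s)-f(a)\bigr)\ =\ 0,
\]
where the first factor is not in $\fP$. Therefore $f(s)$ agrees with $f(a)/f(h)=\theta(s(\fp))$ in the localization of $D^+$ at $\fP$. Since $\fP$ is arbitrary, they agree in $D^+$.

Assume now that $D^+$ is not a ring. By Lemma \ref{lemma:dichotomy}, the partition of $B$ into $\fp$ and $B-\fp$ is a prime congruence $P$. Choose a basic neighbourhood $\bigcap U_{a_j,b_j}$ of $P$ on which $s=a/h$. After exchanging $a_j$ and $b_j$ where necessary, we have $a_j\notin\fp$ and $b_j\in\fp$. Since $P\in U_{a_j^n,b_j^n}\subset U_{a_j,b_j}$, we can pass to $n$-th powers and assume that $f(b_j)=0$ for all $j$. Then $f$ maps $\prod(a_j,b_j)$ to $(c,0)$ with a unit $c$. Lemma \ref{lemma:cutoff} gives $c^Nf(h)f(s)=c^Nf(a)$, and thus $f(s)=f(a)/f(h)=\theta(s(\fp))$.
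\end{proof}

\begin{lemma}\label{lemma:homeo}
The map $\sigma^\ast:\CSpec G\to X$ is a homeomorphism. If $P=\sigma^\ast(Q)$, $\fp=\pi(P)$ and $\fq=\pi(Q)$, then the natural morphism $\kappa_n(\fp)\to\kappa_n(\fq)$ is an isomorphism, and it sends $s(\fp)$ to the class of $s$ for every $s\in G$.
\end{lemma}

\begin{proof}
Let $P$ be the kernel of a morphism $f:B\to k$ into a blue field, and let $\fp=\pi(P)$. We define $\psi(P)$ as the kernel of $G\to k$, $s\mapsto f_\fp(s(\fp))$. If $s=a/h$ and $t=b/g$ on an open set $V\ni P$, then $(s,t)\in\psi(P)$ if and only if $(ag,bh)\in P$. Hence $\psi(P)$ does not depend on $f$, and $\psi^{-1}(U_{s,t})\cap V=U_{ag,bh}\cap V$. Thus $\psi$ is continuous. Clearly $\sigma^\ast\psi=\id$, and Lemma \ref{lemma:key} for blue fields shows that $\psi\sigma^\ast=\id$.

Since $Q=\psi(P)$, the evaluation $G\to\kappa_n(\fp)$ has centre $\fq$. By Lemma \ref{lemma:kappa}, it induces a left inverse of $\theta:\kappa_n(\fp)\to\kappa_n(\fq)$. By Lemma \ref{lemma:key} for $G\to\kappa_n(\fq)$, the class of $s$ is $\theta(s(\fp))$. Every element of $\kappa_n(\fq)$ is a fraction $s/t$ where $t(\fp)$ is a unit. Hence $\theta$ is surjective, and thus an isomorphism.
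\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lemma:ring} and \ref{lemma:homeo}, $\sigma$ identifies the spaces, the fat points $\kappa_n$, the rings and the maps $\rho$ that enter the definition of $\cO^{(n)}$ for $B$ and for $G$. The two structure sheaves become subsheaves of the same sheaf, and the section defined by $s\in G$ becomes $s$ itself. A fraction $s/t$ of elements of $G$ has locally the form $(a/h)/(b/g)=ag/bh$ with $a,b,g,h\in B$. Therefore the two subsheaves are equal.
\end{proof}

Together with Proposition \ref{prop:sheaf}, this proves Theorem \ref{A}.

\subsection{Optimality}

The bound on the order provides the uniform exponent in Lemma \ref{lemma:cutoff}. We show that no sheaf of fractions can avoid it. We use the notation of Section \ref{sec:counterexample}.

\begin{thm}\label{thm:nogo}
Let $X$ be $\Spec$ or $\CSpec$, and let $\cF$ be a sheaf of fractions on $X$ that retains fat points of all orders. Let $G=\cF_E(X(E))$. Then $\sigma^\ast:X(G)\to X(E)$ is not injective.
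\end{thm}

\begin{proof}
For $m\geq1$, let $\phi_m:E'\to\Sub(A/z^mA)$ be the reduction of $\phi$, and let $D_m$ be its image. Then $D_1$ is the blue field $\{0\}\cup\{\Q u^l\}_{l\in\Z}$ in $\Sub(L)$. An element of $D_m$ is either a unit $\Q(1-z)^ku^l$ or contained in $zA/z^mA$. Thus the non-units form the zero fibre of $D_m\to D_1$, and $D_m$ is local.

We claim that $D_m$ is a fat point of order at most $2m$. Let $y,y'\in D_m$ have the same residue, and hence the same image in $D_1$. If they are non-units, then $(y,y')^m=(0,0)$. Otherwise $y'=\lambda y$, where $\lambda$ is an integral power of $1-z$. Up to the factor $y^{2m}$, the entries of $(y,y')^{2m}$ are then the spans of
\[
 \{\lambda^{2i}\}_{0\leq i\leq m}\qquad\text{and}\qquad\{\lambda^{2i+1}\}_{0\leq i<m}
\]
in $\Q[z]/(z^m)$. Since $\lambda$ is unipotent, the binomial series expresses $\lambda$ as a polynomial in $\lambda^2$. The algebra $\Q[\lambda]=\Q[\lambda^2]$ has dimension at most $m$, so both spans are equal to it. This proves the claim.

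Let $\xi\in X(E)$ be the point defined by $\epsilon_{ah}$. The substitution $z\mapsto0$, $u\mapsto1$ defines a point of $X(D_m)$ over $\xi$. Since $\cF$ retains $D_m$, each $\phi_m$ factors through the surjection $E'\to\cF_{E,\xi}$. Any two elements of $\phi((E')^+)$ are subspaces of $(1-z)^{-k}\sum_{i<m}Lz^i$ for some $k$ and $m$, and this space injects into $A/z^mA$. Therefore $\phi$ itself factors through $\cF_{E,\xi}$, and we obtain a morphism $\Phi:G\to\Sub(A)$. Note also that $1$ and $a/h$ glue to a section $s\in G$ as before, since the stalks of $\cF_E$ are quotients of the localizations of $E$.

Let $X=\CSpec$ and $t\in G$. Then $t$ is given by a fraction $w\in E'$ near $\xi$ and by a fraction $b/g^r$ near $\ker\epsilon_g$. The value of $v$ on a monomial determines the exponents of $g$ and $x$ and the sum of the exponents of $h$ and $a$. Hence $\ker v$ is contained in both $\xi$ and $\ker\epsilon_g$, and it lies in both neighbourhoods. Since $\cF$ retains $\T$, the morphism $v$ factors through the stalk at $\ker v$. Thus $v(w)=v(b)/2^r$. By Lemma \ref{lemma:regular}, the substitution $z\mapsto1$ turns $\Phi$ into a morphism $\Psi:G\to D_1$ with $\Psi\sigma=\epsilon_g$ and $\Psi(s)=\Q u$. The kernels of $\Psi$ and of its composition with $u\mapsto1$ both lie over $\ker\epsilon_g$, but only the latter contains $(s,1)$.

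Let $X=\Spec$. Every neighbourhood of $\fp_h$ contains $\xi=\fp_{ah}$, so we can choose $w$ in $E[h^{-1}]$. The same argument, with the prime ideal $\{0\}$ in place of $\ker v$, gives a morphism $\Psi:G\to\Sub(\Q[u])$. We conclude as in the proof of Theorem \ref{thm:counterexample}.
\end{proof}

\begin{pg}
The second obstruction does not depend on the shape of the sections. Let $M=\{0,b,c,e,t,1\}$ be the lattice generated by the inequalities
\[
 0<b<c<t<1\qquad\text{and}\qquad0<e<t.
\]
The addition of $M$ is the join. Let $1$ be neutral for the multiplication. For $y,z\neq1$, put $yz=e$ if $y,z\in\{e,t\}$ and $yz=0$ otherwise. This product is associative. It is distributive because $yz\leq y$, and because a sum of two elements different from $1$ lies in $\{e,t\}$ if and only if one of them does.

The semiring $M$ is local and therefore global. A morphism into a blue field sends the nilpotent elements $b$ and $c$ to $0$, and it sends $e$ and $t=b+e$ either both to $0$ or both to $1$. Both cases occur. Thus $\CSpec M$ consists of the two open points $U_{e,1}$ and $U_{e,0}$.
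\end{pg}

\begin{prop}\label{prop:six}
Let $\cF$ be any sheaf of blueprints on $\CSpec M$ with non-zero stalks, and let $\sigma:M\to G$ be a morphism into its global sections. If $\sigma^\ast:\CSpec G\to\CSpec M$ is injective, then $\sigma(b)=\sigma(c)$.
\end{prop}

\begin{proof}
The blueprint $G$ is the product of the two stalks $G_0$ and $G_1$, and each of them has a prime ideal. The prime ideals of $G_0$ and $G_1$ define pairwise distinct points $\eta_\fp$ of $\CSpec G$. As this space has at most two points, each $G_i$ has exactly one prime ideal.

If this ideal contains the image of $e$, then $e$ is nilpotent in $G_i$ by Lemma \ref{lemma:krull}, and hence zero. In this case, $b=b+e=c+e=c$ in $G_i$. Otherwise Lemma \ref{lemma:krull} gives a relation $1+ey=ez$ with $y,z\in G_i^+$. Multiplying it by $b$ and by $c$ shows that $b=0=c$ in $G_i$.
\end{proof}

Theorem \ref{thm:nogo} and Proposition \ref{prop:six} together prove Theorem \ref{B}.

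\end{document}
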